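# Stability and drift of modulated fronts under nonlocalized perturbations

Claude

*Autonomous unpublished manuscript*

## Abstract

A front that travels through a Turing pattern is time-periodic in a moving frame. For a model problem, Gallay, Schneider and Uecker proved that such a modulated front is stable under perturbations that decay exponentially ahead of it. We prove orbital stability with no localization at all, even allowing unbounded phase modulations with small gradient. The result holds for general parabolic systems under spectral hypotheses. We then determine when the front has an asymptotic position. Decay like a monotone function $A(x)$ ahead of the front suffices if $\int^\infty A(x)^2\,dx/x<\infty$. For the model problem, outside finitely many values of the speed parameter, this condition is also necessary. In particular, bounded perturbations can displace the front by an amount of order $\log t$.

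## 1 Introduction

When the rest states on both sides of a travelling front or pulse undergo a Turing bifurcation, the wave may survive as a modulated wave moving through a stationary periodic pattern. Such waves were constructed by Sandstede and Scheel [SS99, SS01], and are transmission defects in the terminology of [SS04]. Every irregularity of the pattern ahead of such a wave eventually reaches it. One would therefore like to know how irregular the pattern may be, and how the irregularities affect the position of the wave.

Gallay, Schneider and Uecker [GSU04] studied the system
$$
\begin{aligned}
u_t&=u_{xx}+\tfrac12(u-c_0)(1-u^2)+v,\\
v_t&=-(1+\partial_x^2)^2v+\varepsilon^2v-v^3-\gamma v(1-u^2),
\end{aligned}\tag{1}
$$
with $0<c_0<1$ and small $\gamma,\varepsilon>0$. It has a modulated front $\Phi(x-ct,x)$ connecting two Turing patterns. Their main result, [GSU04, Theorem 2.8], concerns perturbations $V_0$ for which $(x^2+e^{\beta x})V_0$ is small in $H^2$. These shift the front by a finite amount and decay diffusively behind it. The authors expected that a polynomial weight would suffice, and that the result would extend to general reaction-diffusion systems.

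Much has since been learned about periodic waves without a front. Phase offsets were treated in [SSSU12, JNRZ13], bounded perturbations in [Rij24], and large bounded phase modulations in [AR25]. Offsets of the wavenumber were treated for the Ginzburg–Landau equation in [BK92, GM98], and are listed as open for general wave trains in [AR25, Remark 1.1]. The stability theorems for sources [BNSZ18] and pattern-forming invasion fronts [ACRS23, ACR26] require localization. For planar bistable fronts, [RW26] shows that nonlocalized perturbations preserve Lyapunov stability but can destroy asymptotic orbital stability. We know of no result that removes the exponential weight for the fronts of [GSU04].

Here we remove both weights, for a class of systems that includes (1) and reaction-diffusion systems. We also identify an obstruction to Lyapunov stability. The speed of the front depends nonlinearly on the wavenumber that it meets, so fluctuations of the wavenumber do not average out. This gives a drift law, and from it the exact decay condition for the existence of an asymptotic position.

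## 2 Main results

We consider
$$
U_t=L(\partial_x)U+N(U),\qquad U(x,t)\in\mathbb R^n,\tag{2}
$$
where $N$ is smooth and $L$ is a diagonal matrix of even real polynomials with $L_{jj}(ik)\to-\infty$ as $|k|\to\infty$. Solutions are mild solutions in $L^\infty(\mathbb R)$.

**Notation.** We write $\|\cdot\|$ for the norm of $L^\infty(\mathbb R)$, and set $\langle x\rangle=1+|x|$ and $f^\sharp(x)=\sup_{|y-x|\le1}|f(y)|$.

**(H1)** There are nonconstant $2\pi$-periodic equilibria $P^\pm$, each even about some point. For $|\ell|\le\frac12$, the Bloch operators $L(\partial_x+i\ell)+DN(P^\pm)$ have spectrum in $\{\Re z<0\}$, except for an algebraically simple eigenvalue $0$ at $\ell=0$. This eigenvalue continues as $-d_\pm\ell^2+O(\ell^3)$ with $d_\pm>0$.

**(H2)** There is a solution $\Phi(x-ct,x)$ with $c>0$, where $\Phi(\xi,\theta)$ is smooth and $2\pi$-periodic in $\theta$. For some $b_\pm>0$, the functions $\Phi^\pm=\Phi-P^\pm(\theta)$ and all their derivatives are $O(e^{-b_\pm|\xi|})$ as $\xi\to\pm\infty$.

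**(H3)** For some $\beta_*\in(0,b_+)$, consider the period map of the linearization about the front, in the frame $\xi=x-ct$ and the norm $\|e^{\beta_*\xi}W\|$. It has the algebraically simple eigenvalue $1$, with eigenfunction $\Phi_\xi(\xi,\xi)$. The rest of its spectrum lies in a disc of radius less than $1$.

Here $\Phi_\xi$ is the derivative in the first argument. Pulses are included, since $P^+$ may be a translate of $P^-$. The next four theorems assume (H1)–(H3).

**Theorem 2.1** *There is $\delta_0>0$ with the following property. Let $\phi_0$ be Lipschitz, not necessarily bounded, and let*
$$
U(x,0)=\Phi(x,x+\phi_0(x))+V_0(x),\qquad \|\phi_0'\|+\|V_0\|\le\delta\le\delta_0.\tag{3}
$$
*Then the solution of (2) is global. There are Lipschitz functions $\phi(x,t)$ and $X(t)=ct+q(t)$, with $q(0)=0$, such that*
$$
\Delta(t):=\|U(\cdot,t)-\Phi(\cdot-X(t),\cdot+\phi(\cdot,t))\|+\|\phi_x\|+\|\phi_t\|+|\dot q|\le C\delta .
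$$
*Suppose in addition that, for some $a\in[0,\frac12]$ and some $E\ge\delta$ of any size,*
$$
|\phi_0(x)-\phi_0(y)|\le E\langle x-y\rangle^{1-2a}\qquad\text{for all }x,y.\tag{4}
$$
*Then $\Delta(t)\le C_aE(1+t)^{-a}$. If $a=\frac12$, then also $\|\phi(\cdot,t)-\phi_0\|\le CE$.*

With $\phi_0=0$, this gives orbital stability in $L^\infty$:
$$
\|U(\cdot,t)-\Phi(\cdot-ct-q(t),\cdot)\|\le C\|V_0\|,\qquad t\ge0.
$$
The next result describes the shift $q$.

**Theorem 2.2** *There are constants $\lambda_1,\lambda_2$, depending only on the front, such that the following holds. If $E=\|\phi_0\|+\delta$ is small, then for some $q_1=O(E)$,*
$$
q(t)=q_1+\lambda_1\phi(X(t),t)+\lambda_2\int_0^t\phi_x(X(s),s)^2\,ds+O\big(E(1+t)^{-1/2}\big).\tag{5}
$$

**Theorem 2.3** *Let $A:[0,\infty)\to(0,1]$ be nonincreasing, and set $I(t)=\int_1^tA(x)^2\,dx/x$ for $t\ge1$. For small $\delta>0$, consider data (3) with $\phi_0=0$ and $|V_0(x)|\le\delta A(x)$ for $x\ge0$.*

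**a)** *We have $|q(t)|\le C\delta+C\delta^2I(t)$. If $I(\infty)<\infty$, then $q(t)$ has a limit $q_*$.*

**b)** *If $I(\infty)=\infty$ and $\lambda_2\ne0$, then for some such $V_0$, supported in $[0,\infty)$, we have $|q(t)|\ge C^{-1}\delta^2I(t)$ for all large $t$.*

**c)** *If $V_0(x)\to0$ as $|x|\to\infty$, then $\|U(\cdot,t)-\Phi(\cdot-ct-q(t),\cdot)\|\to0$.*

Thus, when $\lambda_2\neq0$, a weight $(\log x)^s$ ahead of the front guarantees an asymptotic position exactly if $s>\frac12$. A polynomial weight gives the Gaussian asymptotics of [GSU04].

**Theorem 2.4** *Let $\phi_0=0$, $\|V_0\|\le\delta_0$ and $\langle x\rangle V_0^\sharp\in L^1$. Then $q(t)=q_*+O(t^{-1})$, and there is $V_*\in\mathbb R$ such that, for every $\eta>0$,*
$$
\sup_x\Big|U(x,t)-\Phi(x-ct-q_*,x)-\frac{V_*}{\sqrt t}\,e^{-x^2/(4d_-t)}\,\partial_xP^-(x)\Big|=O(t^{-1+\eta}).
$$

The hypothesis holds, for instance, if $(1+x^2)V_0$ is small in $H^1$. Finally, all of this applies to the model.

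**Theorem 2.5** *Let $0<c_0<1$. If $\gamma>0$ and then $\varepsilon>0$ are chosen small enough, the modulated front of (1) satisfies (H1)–(H3). If $c_0$ lies outside a certain finite set, then also $\lambda_2\ne0$.*

**Remark 2.6** For a general Lipschitz $\phi_0$ we prove stability, but not convergence to fronts with other wavenumbers. We do not treat defects between travelling wave trains. For (1), the constant $\delta_0$ depends on $\varepsilon$.

Section 3 contains a pointwise estimate for a single pattern under forcing. Theorem 2.1 is proved in section 4, Theorems 2.2–2.4 in section 5, and Theorem 2.5 in section 6.

## 3 Stability of forced Turing patterns

We cut off $N$ outside a large ball, so that all its derivatives are bounded and all solutions are global. The bound $\Delta\le C\delta$ will show that the solution in Theorem 2.1 is unaffected.

For $t\le T$, the kernel of $e^{tL}$ is bounded in $L^1(e^{K|x|}dx)$ for every $K$. Duhamel's formula and Gronwall's lemma therefore give the following finite-time bound.

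**(FT)** If $B(x,t)$ is bounded and $0<\omega(y)\le e^{K|x-y|}\omega(x)$, then the propagator of $L+B$ over times at most $T$ is bounded in the norm $\|f/\omega\|$. The bound depends only on $T$, $K$ and $\sup|B|$.

### 3.1 Linear estimates

In this section $P$ is one of $P^\pm$ and $d=d_\pm$. Let $\mathcal M=L+DN(P)$, with Bloch operators $\mathcal M(\ell)$, and let $G_t$ be the kernel of $e^{td\partial_x^2}$. Choose $\psi\in\ker\mathcal M(0)^*$ so that $\psi\cdot P'$ has mean $1$. The following lemma is a simple form of known Green function bounds, see [Jun12].

**Lemma 3.1** *Let $T\ge1$, $0<\tau\le T$, $x\in\mathbb R$, and $|f(y)|\le\langle(y-x)/\sqrt T\rangle^5$. Then, with $C$ independent of $T$,*
$$
|(e^{\tau\mathcal M}f)(x)-P'(x)\,(G_\tau*(\psi\cdot f))(x)|\le C(1+\tau)^{-1/2}.\tag{6}
$$
*Moreover, $\|e^{\beta x}e^{t\mathcal M}f\|\le C_\beta e^{c\beta t/2}\|e^{\beta x}f\|$ for all small $\beta>0$.*

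**Proof.** For $\tau\le1$ use (FT). For $\tau\ge1$, the kernel of $e^{\tau\mathcal M}$ is
$$
S(\tau;x,y)=\int_{-1/2}^{1/2}e^{i\ell(x-y)}S_\ell(\tau;x,y)\,d\ell,
$$
where $S_\ell$ is the kernel of $e^{\tau\mathcal M(\ell)}$ on the circle. The integrand is smooth and $1$-periodic in $\ell$.

Let $\mu(\ell)$ be the critical eigenvalue, $\varphi_\ell,\psi_\ell$ the normalized eigenfunctions continuing $P',\psi$, and $\chi_0$ a cutoff near $\ell=0$. Set $S^c_\ell=\chi_0(\ell)e^{\tau\mu(\ell)}\varphi_\ell(x)\psi_\ell(y)^*$. By (H1) and parabolic smoothing, $2\pi S_\ell-S_\ell^c$ and its $\ell$-derivatives decay exponentially in $\tau$, uniformly in $x,y$. The $j$-th $\ell$-derivative of $S_\ell^c-e^{-d\tau\ell^2}P'(x)\psi(y)^T$ is $O(\tau^{j/2-1})$ in $L^1(\mathbb R,d\ell)$. Integration by parts gives
$$
|S(\tau;x,y)-P'(x)G_\tau(x-y)\psi(y)^T|\le C\tau^{-1}\langle(x-y)/\sqrt\tau\rangle^{-7},
$$
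which implies (6).

Conjugation with $e^{\beta x}$ replaces $\mathcal M(\ell)$ by $\mathcal M(\ell+i\beta)$, whose spectrum lies in $\{\Re z\le C\beta^2\}$. The same representation and two integrations by parts give the last claim. □

### 3.2 Phase diffusion

Let $J$ be the order of $L$ plus two, and set $r[\phi]=\phi_{xx}^2+\sum_{j=3}^J|\partial_x^j\phi|$. We use the standard modulation ansatz, see [DSSS09].

**Lemma 3.2** *For small $k$ there are smooth functions $P(\theta;k)$, $Q(\theta;k)$, $D(k)$, with $P(\cdot;0)=P$ and $D(0)=d$, such that the following holds. Put*
$$
\mathcal P[\phi]=P(x+\phi;\phi_x)+\phi_{xx}Q(x+\phi;\phi_x),\qquad f=\phi_t-D(\phi_x)\phi_{xx}.
$$
*If $\partial_x\phi,\dots,\partial_x^J\phi$ are small, then*
$$
(\partial_t-L)\mathcal P[\phi]-N(\mathcal P[\phi])=fP'(x+\phi)+O\big(r[\phi]+|f|(|\phi_x|+|\phi_{xx}|)+|f_x|+|f_{xx}|\big).\tag{7}
$$

**Proof.** The kernel of $\mathcal M(0)$ is odd about the centre of symmetry of $P$. The implicit function theorem in even periodic functions therefore gives solutions $P(\cdot;k)$ of $L((1+k)\partial_\theta)P+N(P)=0$. The linearization $\mathcal M_k$ of this equation has the simple eigenvalue $0$, with eigenfunction $P_\theta$.

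By the chain rule,
$$
L[P(x+\phi;\phi_x)]+N(P(x+\phi;\phi_x))=\phi_{xx}R(x+\phi;\phi_x)+O(r[\phi])
$$
for a smooth function $R$. The Fredholm alternative gives $D(k)$ and $Q$ with $\mathcal M_kQ+R=DP_\theta$. Then
$$
L\mathcal P[\phi]+N(\mathcal P[\phi])=D(\phi_x)\phi_{xx}P_\theta+O(r[\phi]),
$$
and (7) follows. Linearizing the last identity at $\phi=0$ in the direction $e^{i\ell x}$ gives
$$
(\mathcal M(\ell)+D(0)\ell^2)(P'+i\ell P_k-\ell^2Q)=O(\ell^3).
$$
Pairing with $\psi_\ell$ shows that $D(0)=d$. □

We extend $D$ smoothly from a neighbourhood of $0$ to $\mathbb R$, with $d/2\le D\le2d$, and consider
$$
\phi_t=D(\phi_x)\phi_{xx}.\tag{8}
$$

**Lemma 3.3** *Data with Lipschitz constant at most $1$ give global solutions of (8), and $\|\phi_x\|$ is nonincreasing. The difference $w$ of two such solutions satisfies*
$$
|\partial_x^jw(t)|\le Ct^{-j/2}\,G_{Ct}*|w(0)|,\qquad 0\le j\le J.\tag{9}
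$$

**Proof.** The gradient $k=\phi_x$ solves $k_t=(D(k)k_x)_x$. Existence, the maximum principle and interior regularity are classical [LSU68], and scaling gives $\|\partial_x^jk\|\le C_jt^{-j/2}$. The difference solves $w_t=(\bar Dw_x)_x$, where $d/2\le\bar D\le2d$ and $\|\partial_x^j\bar D\|\le C_jt^{-j/2}$. The fundamental solution of this equation is at most $CG_{Ct}(x-y)$ by [Aro68], which gives (9) for $j=0$. Interior estimates on cylinders of radius comparable to $\sqrt t$ give the rest. □

Comparison with the constant solution $\phi(x,0)$ gives, in particular,
$$
|\phi(t)-\phi(0)|+\sum_{j=1}^Jt^{j/2}|\partial_x^j\phi(t)|\le C\sqrt t\,G_{Ct}*|\phi_x(0)|.\tag{10}
$$

### 3.3 Nonlinear estimates

Let $U$ solve $U_t=LU+N(U)+F$, with $F$ bounded on finite time intervals. Let $\bar\phi$ solve (8) with $\bar\phi=\phi_0$ at time $-1$. Set
$$
v_0=(U(0)-\mathcal P[\bar\phi(0)])^\sharp,\qquad\sigma=F^\sharp+r[\bar\phi]^\sharp,
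$$
and, for $0\le j\le3$,
$$
\Gamma_j(x,t)=(1+t)^{-(j+1)/2}\Big\langle\frac x{\sqrt{1+t}}\Big\rangle^{-4},\qquad
m_j(t)=\Gamma_j(t)*v_0+\int_0^t\Gamma_j(t-s)*\sigma(s)\,ds.
$$
Let $\tilde m_1$ be $m_1$ with $\sigma(s)$ replaced by $(1+s)^{1/2}\sigma(s)$. For a phase $\phi$ we write
$$
\rho_2=|U-\mathcal P[\phi]|+\sum_{j=2}^J|\partial_x^j\phi|+\sum_{j=0}^2|\partial_x^j\phi_t|,\qquad\rho_1=|\phi_x|+\rho_2 .
$$

**Proposition 3.4** *There is $\eta_0>0$ such that, if $\|\phi_0'\|\le\eta_0$ and $m_1\le\eta_0$ on $\mathbb R\times[0,t_*]$, there is a smooth phase $\phi$ with $\phi(0)=\bar\phi(0)$ and*
$$
\begin{gathered}
|\partial_x^j(\phi-\bar\phi)|\le Cm_{\min(j,3)}\quad(0\le j\le J),\\
|U-\mathcal P[\phi]|+\sum_{j=0}^2|\partial_x^j(\phi_t-D(\phi_x)\phi_{xx})|\le Cm_3 .
\end{gathered}\tag{11}
$$
*Moreover, with $\operatorname{osc}=\sup_x-\inf_x$,*
$$
(1+t)^{1/2}\rho_1\le C\Big(\|\phi_0'\|+\sup_{s\le t}\operatorname{osc}\phi(s)+\tilde m_1\Big).\tag{12}
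$$
*Neither $C$ nor the construction of $\phi$ depends on $t_*$.*

**Proof.** We first choose $T$ large and then $\eta_0$ small. In this proof $C$ is independent of $T$, while $C_T$ may depend on it. The letter $\eta$ denotes any quantity of the form $C_T\eta_0$.

*Step 1: construction.* Let $t_n=nT$ and $V=U-\mathcal P[\phi]$. Let $\zeta_n(t)=\zeta((t-t_n)/T)$, where $\zeta$ increases smoothly from $0$ to $1$ on $[\frac12,1]$ and is constant outside that interval. Put $\phi^{-1}=\bar\phi$.

Suppose that $\phi$ is known up to time $t_n$, with $\phi(t_n)=\phi^{n-1}(t_n)$. Let $\phi^n$ solve (8) for $t\ge t_n+T/4$, with initial value $\phi^{n-1}(t_n+T/4)+g_n$, where
$$
g_n=G_{T/4}*\big(\psi(\cdot+\phi(t_n))\cdot V(t_n)\big).
$$
Set $w_n=\phi^n-\phi^{n-1}$ and, on $[t_n,t_{n+1}]$,
$$
\phi=\phi^{n-1}+\zeta_nw_n=\bar\phi+\sum_{m\le n}\zeta_mw_m .
$$

Define $v_n=V(t_n)^\sharp$, $H_i(x)=(iT)^{-1/2}\langle x/\sqrt{iT}\rangle^{-4}$, and
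$$
M_j^n=\sum_{m=0}^n\big((n+1-m)T\big)^{-j/2}H_{n+1-m}*v_m .
$$
Lemma 3.3 and the Cauchy–Schwarz inequality give, on $[t_n,t_{n+1}]$,
$$
|\partial_x^j(\phi-\bar\phi)|\le CM^n_{\min(j,3)},\qquad(M_2^n)^2\le M_1^nM_3^n.\tag{13}
$$
Every function $\omega=H_i*g$ with $g\ge0$ satisfies $\omega(y)\le\langle(x-y)/\sqrt T\rangle^4\omega(x)$. Such functions, and their sums, can thus serve as weights in (FT) and (6).

*Step 2: the recursion.* Put $s_0=v_0$ and $s_{n+1}=H_1*\int_{t_n}^{t_{n+1}}\sigma\,dt$. We prove by induction that
$$
v_{n+1}\le CTM_3^n+C_Ts_{n+1}.\tag{14}
$$
Here $TM_3^n=T^{-1/2}\sum_{m\le n}K_{n+1-m}*v_m$, with $K_i=i^{-3/2}H_i$. We have
$$
H_i*H_l\le CH_{i+l},\qquad\sum_{i+l=n}i^{-j/2}l^{-3/2}\le Cn^{-j/2}\quad(0\le j\le3).
$$
For large $T$, the inequalities (14) for $v_1,\dots,v_n$ can therefore be summed as a Neumann series. This gives $v_m\le C_T(s_m+\sum_{l<m}K_{m-l}*s_l)$ for $m\le n$. Consequently
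$$
v_m\le C_Tm_3(t_m),\qquad M_j^n\le C_Tm_j(t)\quad\text{for }t\in[t_n,t_{n+1}].\tag{15}
$$
In particular $M_1^n\le\eta$. The derivatives of $\phi$ are then at most $\eta$, and Lemmas 3.2 and 3.3 apply on the $n$-th interval.

*Step 3: the equation for $V$.* Let $\omega=H_1*v_n\le T^{3/2}M_3^n$. Writing (8) in divergence form and using Taylor's formula, we find
$$
f:=\phi_t-D(\phi_x)\phi_{xx}=\zeta_n'w_n+\partial_x\big(b\,(\partial_xw_n)^2\big).
$$
Here $b$ is a smooth function of $\zeta_n,\phi_x^{n-1},\phi^n_x$ that vanishes when $\zeta_n=0$. The last term and its first two $x$-derivatives are $O(\eta\omega)$. Also $|\zeta_n'\partial_x^jw_n|\le CT^{-1-j/2}\omega$. By (7) and (13),
$$
V_t=LV+BV-\zeta_n'w_nP'(x+\phi)+R,\qquad|R|\le C(M_3^n+\sigma),\tag{16}
$$
where $B=\int_0^1DN(\mathcal P[\phi]+sV)\,ds$. Now (FT) gives
$$
|V(t)|\le C_T\Big(M_3^n+H_1*\int_{t_n}^t\sigma\,ds\Big)\le C_Tm_3(t)\le\eta.\tag{17}
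$$
This proves (11) on the $n$-th interval.

*Step 4: proof of (14).* Fix $x_0$. Let $P_*,\psi_*,\mathcal M_*$ be the translates of $P,\psi,\mathcal M$ by the constant $\phi(x_0,t_n)$. On the $n$-th interval, $|\phi-\phi(x_0,t_n)|\le\eta\langle x-x_0\rangle$. Put $g=\psi_*\cdot V(t_n)$.

The function $w_n$ solves $w_t=dw_{xx}+((\bar D-d)w_x)_x$, with $|\bar D-d|\le\eta$ and $|w_x|\le C(t-t_n-T/4)^{-1/2}\omega$. Duhamel's formula and the definition of $g_n$ give
$$
w_n(t_n+\tau)=G_\tau*g+O(\eta\langle x-x_0\rangle\omega),\qquad T/2\le\tau\le T.
$$
Using (17), we can rewrite (16) as
$$
V_t=\mathcal M_*V-\zeta_n'P_*'\,G_{t-t_n}*g+R+O\big(\eta\langle x-x_0\rangle(M_3^n+s_{n+1})\big).
$$
By (6), the last two terms contribute at most $CTM_3^n+C_Ts_{n+1}$ to $V(x_0,t_{n+1})$. Again by (6), at $x_0$ and for $T/2\le\tau<T$,
$$
\begin{aligned}
e^{T\mathcal M_*}V(t_n)&=P_*'\,G_T*g+O(T^{-1/2}\omega),\\
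e^{(T-\tau)\mathcal M_*}(P_*'\,G_\tau*g)&=P_*'\,G_T*g+O((T-\tau)^{-1/2}\omega).
\end{aligned}
$$
In the second line we also integrated by parts, using that $\psi_*\cdot P_*'-1$ has a periodic primitive.

Since $\int\zeta_n'=1$, the leading terms cancel in Duhamel's formula. Since $|\zeta_n'|\le C/T$, the errors add up to at most $CT^{-1/2}\omega\le CTM_3^n$. Taking local suprema costs a constant factor, and (14) follows.

*Step 5: proof of (12).* We have $(1+t)^{1/2}m_3\le\tilde m_1$. By (11), it thus suffices to estimate $\partial_x^j\phi$ for $j\ge1$ and $t\ge4T$. Choose $l$ with $t_l\in[t/2,3t/4]$, and write $\phi=\phi^{l-1}+\sum_{m\ge l}\zeta_mw_m$. By (9) and (15),
$$
|\partial_x^j\phi(t)|\le Ct^{-1/2}\operatorname{osc}\phi(t_l)+C_T\sum_{t_l\le t_m\le t}\Gamma_1(t-t_m)*m_3(t_m).
$$
In the sum, a source at time $s\ge t/4$ is propagated by a kernel at most $C_T\Gamma_1(t-s)$. For $s\le t/4$, including the initial term, the kernel is at most
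$$
C_Tt^{-3/2}\sum_m(1+t-t_m)^{-1/2}\,\Gamma_0(t-s)\le C_Tt^{-1/2}\Gamma_1(t-s).
$$
This gives (12). □

**Corollary 3.5** *Let $F=0$ and $U(0)=P(x+\phi_0)+V_0$, with $\|\phi_0'\|+\|V_0\|\le\delta$ small. Then $\phi$ exists for all times. Under (4),*
$$
\|\rho_1\|\le CE(1+t)^{-a},\qquad\|\rho_2\|\le CE(1+t)^{-a-1/2},\qquad\|m_3\|\le CE(1+t)^{-a-1}.\tag{18}
$$
*If $a=\frac12$, then also $\|\phi-\phi_0\|\le CE$.*

**Proof.** Condition (4) always holds with $a=0$ and $E=\delta$. Comparing with constants in (9), we get
$$
\|\partial_x^j\bar\phi\|\le CE(1+t)^{-a-(j-1)/2}\quad(j\ge1),\qquad\|r[\bar\phi]\|\le CE(1+t)^{-a-1}.\tag{19}
$$
By (10), $v_0\le C\delta$. Hence
$$
\|m_j\|\le C\delta(1+t)^{-j/2}+CE\int_0^t(1+t-s)^{-j/2}(1+s)^{-a-1}\,ds.
$$
The case $a=0$ gives $m_1\le C\delta\le\eta_0$, and the claims follow from (11). □

For stationary symmetric patterns, the case $a=0$ answers the question on wavenumber offsets in [AR25, Remark 1.1].

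## 4 The nonlinear stability proof

### 4.1 The idea

As in [GSU04], we use an exponential weight [Sat77] to express that the front is hardly influenced by its wake. However, we do not apply the weight to the perturbation itself. We first solve (2) near $P^+$ with no front present, and subtract that solution. What remains decays exponentially ahead of the front, whatever the data are.

Behind the front we view the solution as a forced solution near $P^-$. Proposition 3.4 then shows that the remainder grows at most linearly in the wake. This controls the nonlinear terms in the weighted norm.

### 4.2 Tracking the front

For $0<\beta\le\beta_*$ set
$$
\|W\|_\beta=\|(e^{\beta\xi}+e^{\beta_*\xi})W\|,
$$
where $\xi$ is the coordinate relative to the front under consideration.

**Lemma 4.1** *There are bounded linear functionals $\Pi_\vartheta$, Lipschitz and periodic in $\vartheta$, with the following property. For all small $\beta>0$, solutions of the linearization about $\Phi(x-ct,x+\vartheta)$ satisfy*
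$$
\|W(t)-(\Pi_\vartheta W(0))\,\Phi_\xi(x-ct,x+\vartheta)\|_\beta\le C_\beta e^{-\nu t}\|W(0)\|_\beta,\qquad\nu=\nu(\beta)>0.
$$

**Proof.** In the moving frame, a change of $\vartheta$ is a shift of time, and the period map depends smoothly on $\vartheta$. So (H3) gives $\Pi_\vartheta$ and the estimate for the weight $e^{\beta_*\xi}$.

We may assume that $\Pi_\vartheta W(0)=0$. Write $W_t=(L+DN(P^-))W+BW$, with $|B|\le C\min(1,e^{b_-\xi})$. For every $R>0$,
$$
\|e^{\beta\xi}BW\|\le Ce^{-b_-R}\|e^{\beta\xi}W\|+C_R\|e^{\beta_*\xi}W\|.
$$
By Lemma 3.1, the semigroup of $L+DN(P^-)$ decays like $e^{-c\beta t/2}$ in the weight $e^{\beta(x-ct)}$. For large $R$, Gronwall's lemma gives the claim. □

The periodic solution $\Phi_\xi$ of the linearized equation cannot vanish identically at any time. By compactness there is therefore $R_0$ such that, for all $\vartheta$ and all small $s$,
$$
|s|\le C\sup_{|\xi|\le R_0}|\Phi(\xi+s,\xi+\vartheta)-\Phi(\xi,\xi+\vartheta)|.\tag{20}
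$$

We now fix $\beta\le\frac12\min(\beta_*,b_-)$ so that Lemma 4.1 holds for all exponents in $(0,2\beta]$. From here on $T$ denotes a new large constant, and $t_n=nT$. For functions $X(t)$ and $\theta(x,t)$, with $\xi=x-X(t)$, consider
$$
Z_t=LZ+DN(\Phi(\xi,\theta))Z+p(t)\Phi_\xi(\xi,\theta)+R,\tag{21}
$$
where, on $[t_n,t_{n+1})$,
$$
p=-T^{-1}\Pi_{\vartheta_n}Z(X(t_n)+\cdot,t_n),\qquad\vartheta_n=\theta(X(t_n),t_n).\tag{22}
$$

**Lemma 4.2** *There are $T,\eta_1,\nu>0$ such that, as long as $|\dot X-c|+|\theta_x-1|+|\theta_t|\le\eta_1$,*
$$
\|Z(t)\|_\beta+|p(t)|\le Ce^{-\nu t}\|Z(0)\|_\beta+C\sup_{s\le t}e^{-\nu(t-s)}\|R(s)\|_\beta .
$$
*The same holds with $2\beta$ in place of $\beta$.*

**Proof.** Consider one interval, and translate so that $t_n=0$ and $X(0)=0$. Let $z=\|Z(0)\|_\beta+\sup\|R\|_\beta$, the supremum being taken up to the current time. By (FT), $\|Z\|_\beta+|p|\le C_Tz$.

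Fix $x_0$ and put $\vartheta=\theta(x_0,0)-x_0$, so that $|\vartheta-\vartheta_n|\le\eta_1|x_0|$. In (21), replace $(\xi,\theta)$ by $(x-ct,x+\vartheta)$. The resulting error, divided by $\langle x-x_0\rangle$, has norm at most $C_T\eta_1z$. By (FT), it changes the weighted value of $Z(x_0,T)$ by at most $C_T\eta_1z$.

In the frozen equation, the term with $p$ contributes exactly $Tp\,\Phi_\xi$. By Lemma 4.1, the nondecaying part of $Z(x_0,T)$ is thus
$$
\big((\Pi_\vartheta-\Pi_{\vartheta_n})Z(0)\big)\,\Phi_\xi(x_0-cT,x_0+\vartheta).
$$
Its weighted value is at most $C_T\eta_1z$, because $\|\langle\xi\rangle\Phi_\xi\|_\beta<\infty$. Therefore
$$
\|Z(T)\|_\beta\le(Ce^{-\nu T}+C_T\eta_1)\|Z(0)\|_\beta+C_T\sup\|R\|_\beta .
$$
Choose $T$ and then $\eta_1$ so that the bracket is at most $\frac12$ for both weights. Iteration gives the claim, with a smaller $\nu$. □

### 4.3 The equations ahead of and behind the front

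Let $U^+$ solve (2) with data $P^+(x+\phi_0)+V_0$. Corollary 3.5 gives a phase $\phi^+$ and quantities $\rho_j^+,m_j^+$. Put $\theta^+=x+\phi^+$ and $\xi=x-X(t)$. Unless other arguments are shown, $\Phi$ and $\Phi^\pm$ are evaluated at $(\xi,\theta^+)$, and $P^\pm$ at $\theta^+$. Define
$$
V^+=U^+-P^+=O(\rho_1^+),\qquad Z=U-U^+-\Phi^+.
$$
Then $U=\Phi+V^++Z$. The function $V_0$ cancels in $Z(0)$, and $\|Z(0)\|_\beta\le C\delta$. We define $X=ct+q$ by $q(0)=0$ and $\dot q=p$, with $p$ given by (22) for $\theta=\theta^+$.

The chain rule and (H2) give
$$
(\partial_t-L)\Phi^\pm=N(\Phi)-N(P^\pm)-\dot q\,\Phi_\xi+O\big(\min(1,e^{\mp b_\pm\xi})\rho_1^+\big).\tag{23}
$$
For all $Y\in\mathbb R^n$ we also have
$$
|N(\Phi+Y)-N(\Phi)-N(P^\pm+Y)+N(P^\pm)|\le C|\Phi^\pm||Y|.\tag{24}
$$
By these two estimates and (FT), $\|Z\|_\beta$ is finite and continuous in time. They also show that $Z$ solves (21) with
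$$
|R|\le C\min(1,e^{-b_+\xi})\rho_1^++C(\rho_1^++|Z|)|Z|.\tag{25}
$$

Let $\chi(\xi)$ be a smooth cutoff, equal to $0$ for $\xi\le-1$ and to $1$ for $\xi\ge0$. Put $W^\pm=\mathcal P^\pm[\phi^+]-P^\pm$ and $\mathcal E=\Phi^-+\chi\,(W^+-W^-)$. We define
$$
U^-=U-\mathcal E=P^-+V^++Z-\chi\,(W^+-W^-).\tag{26}
$$

**Lemma 4.3** *The function $U^-$ solves $U^-_t=LU^-+N(U^-)+F$, where*
$$
|F|\le C\,1_{\{\xi\ge0\}}\,\rho_2^++Ce^{-\beta|\xi|}\big(\|Z\|_\beta+|\dot q|+\rho_1^+\big).\tag{27}
$$

**Proof.** We have $F=N(U)-N(U^-)-(\partial_t-L)\mathcal E$. For $\xi\le0$, (23) gives
$$
F=N(U)-N(\Phi)-N(U^-)+N(P^-)+O\big(e^{b_-\xi}(|\dot q|+\rho_1^+)\big).
$$
By (24) and (26), this is $O(e^{b_-\xi}(|Z|+|\dot q|+\rho_1^+))$. Now use $2\beta\le b_-$.

For $\xi\ge0$, write $\mathcal P^\pm=\mathcal P^\pm[\phi^+]$. Then $\mathcal E=\Phi^++\mathcal P^+-\mathcal P^-$ and $U^-=\mathcal P^-+(U^+-\mathcal P^+)+Z$. By (7), $(\partial_t-L)\mathcal P^\pm=N(\mathcal P^\pm)+O(\rho_2^+)$. Hence
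$$
F=N(U)-N(\Phi)-N(U^+)+N(P^+)+O\big(\rho_2^++|Z|+e^{-b_+\xi}(|\dot q|+\rho_1^+)\big),
$$
and (24) applies again. □

The second term in (27) moves through the pattern, so its effect does not accumulate. This is familiar from the stability theory of viscous shocks. Precisely, if $c/2\le\dot X\le2c$, then
$$
\int_0^t\Gamma_0(t-s)*e^{-\beta|\cdot-X(s)|}\,ds\le C.\tag{28}
$$
To prove this it suffices to bound $\int_0^t\Gamma_0(x-X(t-\tau),\tau)\,d\tau$. There is $\tau_*\in[0,t]$ with $|x-X(t-\tau)|\ge\frac c2|\tau-\tau_*|$. The times with $\frac12\le\frac{1+\tau}{1+\tau_*}\le2$ contribute $O(1)$ by scaling. At all other times the integrand is $O((1+\tau)^{-5/2})$.

### 4.4 Conclusion for $a<\frac12$

We apply Proposition 3.4 to $U^-$, with the same $\phi_0$. Here $v_0\le C\delta$, and (19) holds. Fix a small $\eta>0$, take $\delta_0\ll\eta$, and work on the maximal time interval on which $\|Z\|_\beta+\|m_1^-\|<\eta$. There the phase $\phi^-$ exists, and
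$$
y(t):=\|Z\|_\beta+|\dot q|+\|\rho_1^+\|+\|\rho_1^-\|\le C\eta.
$$

By (26),
$$
P^-(x+\phi^-)-P^-(x+\phi^+)=Z+O(y).
$$
Apply this on intervals of length $2\pi$ in $\{\xi\ge-1\}$, where $Z=O(y)$. It shows that $\phi^--\phi^+$ is within $Cy$ of a period of $P^-$ there. That period is $0$ initially, and hence always by continuity. Integrating $\phi_x^--\phi_x^+$ to the left and using the identity again, we obtain
$$
|\phi^--\phi^+|+|Z|\le Cy\,\langle\min(\xi,0)\rangle,\qquad\text{so that}\quad\|Z\|_{\beta/2}\le Cy.\tag{29}
$$
Therefore (25) gives
$$
\|R\|_\beta\le C\|\rho_1^+\|+Cy^2.\tag{30}
$$

Assume (4) with $a<\frac12$, and let $y_a(t)=\sup_{s\le t}(1+s)^ay(s)$. By Lemma 4.2 and (18),
$$
\|Z\|_\beta+|\dot q|\le C(E+\eta y_a)(1+t)^{-a}.
$$
Insert this into (27). For the first term of (27), use
$$
\int_0^t(1+t-s)^{-1/2}(1+s)^{-a-1/2}\,ds\le C_a(1+t)^{-a}.
$$
For the second, use (28) and $(1+t-s)^{-1/2}(1+s)^{-a}\le(1+t)^{-a}$. With (11) and (19) we find
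$$
\|m_1^-\|+\|\rho_1^-\|\le(C_aE+C\eta y_a)(1+t)^{-a}.
$$
If $\eta$ is small, independently of $a$, it follows that $y_a\le C_aE$. The case $a=0$, $E=\delta$ gives $\|Z\|_\beta+\|m_1^-\|\le C\delta<\eta/2$. So the maximal interval is $[0,\infty)$.

Finally, set $\phi=\chi\phi^++(1-\chi)\phi^-$. We have $U=\Phi+V^++Z$ everywhere, and $U=U^-+\Phi^-$ for $\xi\le-1$. Thus (29) and (H2) give $\Delta\le Cy$. This proves Theorem 2.1 for $a<\frac12$.

### 4.5 Bounded phases

Now let $a=\frac12$. Then (4) also holds with exponent $\frac14$ and constant $\sqrt{\delta E}$, so that $y^2\le C\delta E(1+t)^{-1/2}$. By (18), (30) and Lemma 4.2,
$$
\|Z\|_\beta+|\dot q|\le CE(1+t)^{-1/2}.
$$
Then (27) and (28) give $\tilde m_1^-\le CE$. In view of (12), it only remains to prove that $|\phi^--\phi_0(0)|\le CE$. For $\xi\ge0$ this follows from (29) and Corollary 3.5.

For $\xi\le0$ we claim that
$$
m_3^-\le CE\big((1+t)^{-5/4}+\langle\xi\rangle^{-5/4}\big).\tag{31}
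$$
The terms $v_0$ and $r[\bar\phi]$ contribute $CE(1+t)^{-3/2}$. For $F$ we distinguish two ranges of the source time $s$.

- If $t-s\le|\xi|/(4c)$, then $X(s)-x\ge|\xi|/2$. By (27), these times contribute at most $CE\langle\xi\rangle^{-2}$.
- For the other times, (28) bounds the contribution of the second term of (27) by $CE\langle\xi\rangle^{-3/2}$. The first term contributes at most
$$
CE\langle\xi\rangle^{-1/4}\int_0^t(1+t-s)^{-5/4}(1+s)^{-1}\,ds\le CE\langle\xi\rangle^{-1/4}(1+t)^{-1}.
$$

Young's inequality now gives (31).

On $\{\xi\le0\}$, the function $\mathcal B=3-(1+t)^{-1/8}-(1-\xi)^{-1/8}$ takes values in $[1,3]$ and satisfies
$$
\mathcal B_t-D(\phi_x^-)\mathcal B_{xx}\ge C^{-1}\big((1+t)^{-9/8}+\langle\xi\rangle^{-9/8}\big).\tag{32}
$$
By (11), (31) and the maximum principle, $|\phi^--\phi_0(0)|\le CE\mathcal B$ there. Hence $y\le CE(1+t)^{-1/2}$, and Theorem 2.1 is proved. □

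## 5 The motion of the front

### 5.1 Proof of Theorem 2.2

*Correctors.* By perturbation theory, (H3) also holds for some $\beta_*'\in(\beta_*,b_+)$. Let $\mathcal Y$ be the algebra of smooth functions $Y(\xi,\theta)$, periodic in $\theta$, all of whose derivatives are $O(e^{-\beta_*'\xi})$ at $+\infty$, and $O(e^{b|\xi|})$ at $-\infty$ for every $b>0$. Set
$$
\partial=\partial_\xi+\partial_\theta,\qquad\mathbb L=L(\partial)+c\partial_\xi+DN(\Phi).
$$

For each $H\in\mathcal Y$, the equation $\mathbb LY+s\Phi_\xi=H$ has a solution $(Y,s)\in\mathcal Y\times\mathbb R$. Indeed, it says that $Y(\xi,\xi+ct)$ is a time-periodic solution of the linearized equation with forcing $s\Phi_\xi-H$. Choose $s$ so that $\Pi_0$ annihilates the Duhamel integral over one period. By Lemma 4.1, with $\beta_*'$ in place of $\beta_*$, the Neumann series of the period map then converges in every weight. Parabolic regularity controls the derivatives.

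We solve successively
$$
\begin{aligned}
\mathbb L\Phi_1+c_1\Phi_\xi&=-L'(\partial)\Phi_\theta,\\
\mathbb L\Phi_2+c_2\Phi_\xi&=-L'(\partial)\partial_\theta\Phi_1-\tfrac12L''(\partial)\Phi_{\theta\theta}-c_1\partial_\xi\Phi_1-\tfrac12D^2N(\Phi)[\Phi_1,\Phi_1],\\
\mathbb L\Phi_3+c_3\Phi_\xi&=d_+\Phi_\theta+c_1\xi\Phi_\xi-L'(\partial)\Phi_1-\tfrac12L''(\partial)\Phi_\theta.
\end{aligned}\tag{33}
$$
By the proof of Lemma 3.2, the limiting equations at $\xi=+\infty$ are solved by $P_k^+$, $\frac12P^+_{kk}$ and $Q^+$, taken at $k=0$. So (33) has solutions
$$
\Phi_1=P_k^++Y_1,\qquad\Phi_2=\tfrac12P_{kk}^++Y_2,\qquad\Phi_3=Q^++Y_3,\qquad Y_i\in\mathcal Y.
$$

*The refined remainder.* Write $k=\phi_x^+$ and $E_j=E(1+t)^{-j/2}$. By (11), (18) and (19), we have $k=O(E_1)$ and $k_x=O(E_2)$. The quantities $k_t$, $k_{xt}$ and $\partial_x^j\phi^+$ for $3\le j\le J$ are $O(E_3)$. Moreover,
$$
\phi_t^+=d_+k_x+O(E_3),\qquad V^+=kP_k^++\tfrac12k^2P_{kk}^++k_xQ^++O(E_3).
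$$

We introduce a second position $\tilde X$, with $\tilde X(0)=0$, and now evaluate all profiles at $(x-\tilde X,\theta^+)$. Put
$$
Z'=U-U^+-\Phi^+,\qquad\tilde Z=Z'-kY_1-k^2Y_2-k_xY_3,
$$
$$
\dot{\tilde X}=c+(c_1k+c_2k^2+c_3k_x)(\tilde X,t)+p,\tag{34}
$$
where $p$ is given by (22) for $\tilde Z$ and $\tilde X$.

Insert this into (2), and use $k(\tilde X,t)=k-(x-\tilde X)k_x+O((x-\tilde X)^2E_3)$. The coefficients of $k$, $k^2$ and $k_x$ vanish, by (33) and its limit at $+\infty$. Thus $\tilde Z$ solves (21) with
$$
R=\mathcal N(V^+,Z')-\mathcal N_2(kP_k^+,kY_1)+R',\qquad\|R'\|_\beta\le C(E_3+E_1|p|).
$$
Here $\mathcal N(V,Z)$ is $N(\Phi+V+Z)-N(P^++V)$ minus its Taylor polynomial of degree one in $(V,Z)$, and $\mathcal N_2$ is its quadratic part.

Let $z=\|\tilde Z\|_\beta+|p|$. As long as $z$ and $X-\tilde X$ are small, (20) applied to $Z'-Z$ gives $|X-\tilde X|\le C(E_1+z)$. By (29) we then have $\|Z'\|_{\beta/2}\le C(E_1+z)$, and so
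$$
\|R\|_\beta\le C\big(E_3+(E_1+z)^2\big).
$$
Lemma 4.2 and a continuity argument give $z\le CE_2$ and $|X-\tilde X|\le CE_1$ for all times.

It follows that $\|V^+-kP_k^+\|+\|Z'-kY_1\|_\beta\le CE_2$. Hence
$$
\|R\|_{2\beta}\le C(E_1^3+E_1E_2+E_3)\le CE_3 .
$$
Lemma 4.2 with the weight $2\beta$ now gives $|p|\le CE_3$.

*Integration.* Along the curve $x=\tilde X(t)$,
$$
\frac d{dt}\phi^+=ck+c_1k^2+d_+k_x+O(E_3),\qquad\frac d{dt}k=ck_x+O(E_3).
$$
So (34) becomes
$$
\dot{\tilde X}-c=\frac d{dt}\Big(\lambda_1\phi^++\frac{c_3-\lambda_1d_+}{c}\,k\Big)+\lambda_2k^2+O(E_3),
$$
where
$$
\lambda_1=\frac{c_1}c,\qquad\lambda_2=c_2-\frac{c_1^2}c.\tag{35}
$$
We integrate, and replace $\tilde X$ by $X=\tilde X+O(E_1)$. Since $\phi=\phi^+$ for $x\ge X(t)$, this proves (5). □

### 5.2 Proof of Theorem 2.3

When $\phi_0=0$ we have $\bar\phi=0$, and (11) gives
$$
|\phi^+|\le C\Gamma_0*V_0^\sharp,\qquad\rho_j^+\le C\Gamma_j*V_0^\sharp\quad(j=1,2).\tag{36}
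$$

**a)** At the point $x=X(t)\ge ct/2$, (36) yields
$$
|\phi|+(1+t)^{1/2}|\phi_x|\le C\delta\big(A(ct/4)+(1+t)^{-1}\big).
$$
Both claims follow from (5), since $I(\infty)<\infty$ implies $A\to0$.

**b)** Let $K$ be a large power of $2$, and put $A_i=A(4^i)$. Define
$$
\phi_0(x)=\delta'A_i\sin(\pi\sqrt x/K)\qquad\text{on }[4^{i-1},4^i]\text{ whenever }2^{i-1}\ge K,
$$
and $\phi_0=0$ elsewhere. This function is Lipschitz. With $\delta'=\delta/C$, the perturbation $V_0=\Phi(x,x+\phi_0)-\Phi(x,x)$ is admissible.

The same initial value has two representations (3), with the pairs $(0,V_0)$ and $(\phi_0,0)$. By Theorem 2.1, (20) and continuity, the two shifts differ by $O(\delta)$ for all times. We work with the second pair.

Let $\mathcal I_i$ be the time interval on which $2\cdot4^{i-1}\le X(t)\le3\cdot4^{i-1}$. Both its length and its elements are comparable to $4^i$. For $t\in\mathcal I_i$ and $x=X(t)$, (10) gives
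$$
|\bar\phi-\phi_0|\le C\delta'A_i/K+Ce^{-t/C}.
$$
It also gives $v_0\le CG_C*|\phi_0'|$ and $\sigma(s)\le C(1+s)^{-1}G_{C(1+s)}*|\phi_0'|$. Since $|\phi_0'|\le C\langle x\rangle^{-1/2}$, it follows that $m_0^+(X(t),t)\le Ct^{-1/2}\log t$.

Fix $K$ large and put $\vartheta(t)=\phi^+(X(t),t)$. For all large $i$ with $A_i\ge1/i$, we conclude that
$$
|\vartheta(t)-\phi_0(X(t))|\le\tfrac12\delta'A_i\qquad\text{on }\mathcal I_i.
$$
The total variation of $\vartheta$ on $\mathcal I_i$ is then at least $C^{-1}\delta A_i2^i$. By the Cauchy–Schwarz inequality, $\int_{\mathcal I_i}\dot\vartheta^2\ge C^{-1}\delta^2A_i^2$.

The omitted indices contribute a finite amount to $\sum A_i^2$. Also $\dot\vartheta=\dot X\phi_x^++O(t^{-1})$. Summing over $i$, we obtain
$$
\int_0^t\phi_x(X(s),s)^2\,ds\ge C^{-1}\delta^2I(t)-O(1).
$$
Now (5) proves the claim.

**c)** It suffices to show that $\|\phi(t)\|\to0$. By (36), $\|\phi^+(t)\|\to0$. By (29), $\phi^-\to0$ on the curve $\xi=0$. Interpolating between (31) and $m_3^-\le(1+t)^{-1/2}\tilde m_1^-$, we get, for $\xi\le0$,
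$$
m_3^-\le C(1+t)^{-1/20}\big((1+t)^{-9/8}+\langle\xi\rangle^{-9/8}\big).
$$
At each fixed time, $|\phi^-|\le Cm_0^-\to0$ as $x\to-\infty$. Since $d_-/2\le D\le2d_-$, the function $t^{-1/8}e^{-x^2/(8d_-t)}$ is a supersolution for $\partial_t-D(\phi_x^-)\partial_x^2$.

Given $\eta>0$, we apply the maximum principle from a sufficiently large time on, using (32). It gives
$$
|\phi^-|\le\eta\mathcal B+C_\eta t^{-1/8}e^{-x^2/(8d_-t)}\qquad\text{for }\xi\le0.
$$
As $\eta$ is arbitrary, the claim follows. □

### 5.3 Proof of Theorem 2.4

Constants may now depend on $V_0$, and $t\ge1$. Fix $\alpha\in[0,1)$. Splitting the convolutions in (36) at $|y|=x/2$, we find
$$
\sup_{x\ge ct/4}\big(t^{-1/2}|\phi^+|+\rho_1^+\big)\le Ct^{-2},\qquad\int_{ct/4}^\infty x^\alpha(\rho_2^+)^\sharp\,dx\le Ct^{\alpha-2}.
$$
By (29), $|Z|\le Ct^{-1/4}$ for $\xi\ge-t^{1/4}$. For $\xi<-t^{1/4}$, the quantity $e^{\beta\xi}|Z|^2$ decays faster than any power of $t$. Thus (25) gives
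$$
\|R\|_\beta\le Ct^{-2}+Ct^{-1/4}\|Z\|_\beta .
$$
Lemma 4.2 yields $\|Z\|_\beta+|\dot q|\le Ct^{-2}$, which proves the claim on $q$.

By (27), $\|\langle x\rangle^\alpha F^\sharp\|_{L^1}\le Ct^{\alpha-2}$. Moreover $U^-(0)=P^-+V_0$ and $\phi^-(0)=0$. The definition of $m_j^-$ therefore gives
$$
\|m_j^-\|\le Ct^{-(j+1)/2},\qquad\|m_j^-\|_{L^1}\le Ct^{-j/2}.
$$
It also shows that $\|\langle x\rangle^\alpha m_1^-\|_{L^1}$ is bounded and that $\|\langle x\rangle^\alpha m_3^-\|_{L^1}$ is integrable in time.

By (11), the function $g=\phi_t^--d_-\phi_{xx}^-$ is $O(m_3^-+m_1^-m_2^-)$. Consequently
$$
\|g\|\le Ct^{-2},\qquad\|g\|_{L^1}\le Ct^{-3/2},\qquad\iint(|y|^\alpha+s^{\alpha/2})|g(y,s)|\,dy\,ds<\infty .
$$
For $s\le t/2$ we have $|G_{t-s}(x-y)-G_t(x)|\le Ct^{-(1+\alpha)/2}(|y|^\alpha+s^{\alpha/2})$. Duhamel's formula thus gives
$$
\phi^-(t)=\Big(\iint g\Big)\,G_t+O(t^{-(1+\alpha)/2}).
$$
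Finally $U=U^-+\mathcal E$, where
$$
U^-=P^-(x)+\phi^-\partial_xP^-(x)+O(t^{-1}),\qquad\mathcal E=\Phi(x-ct-q_*,x)-P^-(x)+O(t^{-1}).
$$
Taking $\alpha$ close to $1$ completes the proof. □

## 6 The model problem

We prove Theorem 2.5. Let $h(\xi)=\tanh(\xi/2)$ and $U_h=(h,0)$.

### 6.1 The hypotheses

We use three results of [GSU04].

- Theorem 2.3 and Lemma 3.1 there, including item iii) of its proof, give an even pattern $P^-$ with the spectral properties (H1). The symmetry $(U,c_0)\mapsto(-U,-c_0)$ gives the same for $P^+$.
- Theorem 2.6 there gives a front with $c=c_0+O(\varepsilon^2)$ and $\sup|\Phi-U_h|=O(\varepsilon)$. It converges exponentially to translates of the two patterns, and $b_+$ is independent of $\varepsilon$. Parabolic regularity extends these bounds to derivatives, which is (H2).
- Proposition 2.2 there, whose proof allows $\varepsilon=0$ and $\gamma\ge0$, concerns the linearization about $U_h$. At $\varepsilon=0$, in every weight $e^{\beta\xi}$ with small $\beta>0$, this operator has the simple eigenvalue $0$ and otherwise spectrum in a half-plane $\{\Re z\le-\nu\}$ with $\nu>0$.

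Fix a small $\beta_*$. As $\varepsilon\to0$, the period map in (H3) converges in norm to the time-$2\pi/c_0$ map of this last operator. So it has one simple eigenvalue near $1$, and the rest of its spectrum lies in a smaller disc. Since $\Phi_\xi$ is a periodic solution, that eigenvalue equals $1$. This is (H3).

### 6.2 The drift coefficient at onset

*The pattern.* Translate $\theta$ so that $P^+$ is even. The even patterns with wavenumber $1+k$ arise in a pitchfork bifurcation. They depend smoothly on $k$ and on their amplitude $\varrho$, where
$$
\varepsilon^2-(2k+k^2)^2=\varrho^2\,b(\varrho^2,k).
$$
Here $b$ is smooth and $b(0,0)=\frac34+O(\gamma)$, see [GSU04, section 3.1]. Thus $P^+(\theta;k)$ is a smooth function of $\theta$, $k$ and $\sqrt{\varepsilon^2-(2k+k^2)^2}$, equal to $(1,0)$ when the square root vanishes. At $k=0$ this gives
$$
\begin{gathered}
P^+=(1,0)+\varepsilon P_1+\varepsilon^2P_2+O(\varepsilon^3),\\
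P_k^+=O(\varepsilon),\qquad\tfrac12P_{kk}^+=-\tfrac2\varepsilon(P_1+2\varepsilon P_2)+O(\varepsilon).
\end{gathered}\tag{36}
$$

*A uniform estimate.* Let $N_0$ be $N$ at $\varepsilon=0$, and $\mathbb L_0=L(\partial)+c_0\partial_\xi+DN_0(U_h)$. We consider sums of a periodic function of $\theta$, called the limit, and an element of $\mathcal Y$. We call such a sum $O(\varepsilon^j)$ if both parts are $O(\varepsilon^j)$ as $\varepsilon\to0$, for each fixed derivative and each fixed weight in the definition of $\mathcal Y$.

The solvability argument of section 5.1 applies to $\mathbb L_0$, by the third result quoted above. The kernel of $\mathbb L_0$ in $\mathcal Y$ is spanned by $U_h'$, and $h'(0)\ne0$. With Schauder estimates we obtain:

> (∗) If the limit of $Y$, the first component of $Y(0,0)$, and $\mathbb L_0Y+sU_h'$ are $O(\varepsilon^j)$, then so are $Y$ and $s$.

In weighted parabolic Hölder norms, $\partial_\xi$ is bounded relative to $\mathbb L_0$. So (∗) persists if $c_0$ is replaced by $c$, and if the coefficients and $U_h'$ are changed by $O(\varepsilon)$.

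*The front.* Define $U_1,U_2$, with limits $P_1,P_2$, and a constant $c_*$ by
$$
\mathbb L_0U_1=0,\qquad\mathbb L_0U_2+c_*U_h'=-\tfrac12D^2N_0(U_h)[U_1,U_1].\tag{37}
$$
We take $U_1$ to contain only the modes $e^{\pm i\theta}$. No multiple of $U_h'$ is then needed in the first equation.

After a translation of size $O(\varepsilon)$ in $\xi$, which does not affect $c_1$ and $c_2$, the first component of $\Phi-U_h-\varepsilon U_1$ vanishes at $(0,0)$. Apply (∗) first to $\Phi-U_h$, treating the quadratic terms as an $O(\varepsilon)$ change of coefficients. Then apply it to $\Phi-U_h-\varepsilon U_1$. This yields $\Phi=U_h+\varepsilon U_1+O(\varepsilon^2)$. By (37) it follows that
$$
\mathbb L(U_1+2\varepsilon U_2)+2\varepsilon c_*\Phi_\xi=O(\varepsilon^2).
$$

Normalize $\Phi_1$ so that its first component vanishes at $(0,0)$. By (33), (36) and (∗), both $\Phi_1$ and $c_1$ are $O(\varepsilon)$. So the right-hand side of the second equation of (33) is $O(\varepsilon)$. The function $Y=\Phi_2+\frac2\varepsilon(U_1+2\varepsilon U_2)$ therefore has limit $O(\varepsilon)$ and satisfies
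$$
\mathbb LY+(c_2+4c_*)\Phi_\xi=O(\varepsilon).
$$
After adding a multiple of $\Phi_\xi$ to $Y$, we can apply (∗). With (35) this gives
$$
\lambda_2=-4c_*+O(\varepsilon).
$$
The number $c_*$ is continuous in $\gamma\ge0$. It remains to show that, at $\gamma=0$, it vanishes for only finitely many $c_0\in(0,1)$.

### 6.3 The zeros of $c_*$

Let $\gamma=0$, $f(u)=\frac12(u-c_0)(1-u^2)$, and $\mathcal A=\partial_\xi^2+c_0\partial_\xi+f'(h)$. Then
$$
U_1=\frac2{\sqrt3}\Big(\Re\big(z(\xi)e^{i(\theta-\xi)}\big),\ \cos\theta\Big),\qquad(\mathcal A-ic_0)z=-e^{i\xi},
$$
and the second component of $U_2$ vanishes. The operator $\mathcal A$ is symmetric for the product $(g_1,g_2)=\int\bar g_1g_2\,e^{c_0\xi}\,d\xi$, and $\mathcal Ah'=0$. We average the first component of the second equation of (37) over $\theta$, and pair it with $h'$. This gives
$$
3c_*(h',h')=-\int f''(h)\,h'\,|z|^2e^{c_0\xi}\,d\xi=\int(3h-c_0)\,h'\,|z|^2e^{c_0\xi}\,d\xi.\tag{38}
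$$

*Analyticity.* For $0<c_0\le1$, the spatial exponents $\mu$ of $\mathcal A-ic_0$ at $\pm\infty$ satisfy
$$
(\mu+c_0/2)^2=c_0^2/4+1\mp c_0+ic_0 .
$$
One has positive real part, and the other has real part less than $-c_0$. So $\mathcal A-ic_0$ is Fredholm of index $0$ on $L^\infty$, and any kernel element lies in $L^2(e^{c_0\xi}d\xi)$. By symmetry the kernel is trivial. Hence $z\in L^\infty$ is analytic in $c_0\in(0,1]$, and $c_*$ is analytic on $(0,1)$.

*The limit $c_0\to1$.* We have $|z|\to1/(2-c_0)$ as $\xi\to+\infty$. For $c_0$ near $1$, the last integrand in (38) is thus at least $C^{-1}e^{-(1-c_0)\xi}$ on a fixed half-line, while the rest of the integral stays bounded. So $c_*\to+\infty$.

*The limit $c_0\to0$.* Write $e^{i\xi}=\kappa h'+g$ with $(h',g)=0$. The coefficient $\kappa$ has a nonzero limit, because $\int h'e^{i\xi}\,d\xi=2\pi/\sinh\pi$. Since $0$ is a simple isolated eigenvalue of $\mathcal A$,
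$$
z=\frac\kappa{ic_0}h'+z_\perp,\qquad z_\perp=O(1),\qquad\mathcal Az_\perp=-g+O(c_0).
$$
Now $-f''(h)h'^2=\mathcal Ah''$ and $(\mathcal Ah'',h')=0$, so the term of order $c_0^{-2}$ in (38) vanishes. Using $(h'',g)=-i\kappa(h',h')+O(c_0)$, we get
$$
3c_*(h',h')=-\frac2{c_0}\Re\big(i\bar\kappa\,(h'',g)\big)+O(1)=-\frac{2|\kappa|^2}{c_0}(h',h')+O(1).
$$
So $c_*\to-\infty$.

The analytic function $c_*$ therefore has finitely many zeros in $(0,1)$, and Theorem 2.5 is proved. □
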